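\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\begin{document}
\baselineskip=16pt

\begin{center}
{\Large \textbf{Exact Horizon Structure and Photon Spheres of Loop Quantum Gravity Black Holes with Quintessence Field}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this work, we classify the horizons of the Loop Quantum Gravity (LQG) black hole (BH) surrounded by a quintessence field (QF), for which a triple-horizon structure has been reported at sample parameter values. The classification covers all values of the quantum parameters $(\alpha,B)$ and of the quintessence parameters $(c,w)$, with $\alpha,c>0$ and $-1<w<-1/3$. We obtain the exact triple-horizon region, a forbidden range of masses at small negative $B$, and a new phase with five horizons. Five horizons are possible if and only if $B<-B_*(w)$, where the critical coupling $B_*$ is given in closed form. The same threshold governs null geodesics. For $B\ge -B_*$ the exterior has exactly one photon sphere, which is unstable, while for every $B<-B_*$ an open set of BHs has a stable photon sphere outside the event horizon. The threshold is unchanged by a positive cosmological constant. Finally, for $B\ge0$ we prove that the shadow radius is monotonic in $\alpha$, $B$ and $c$ and obeys the optimal bound $R_s>4M$.
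\end{abstract}

\section{Introduction}\label{s1}

Effective models of LQG correct the Schwarzschild geometry at short distances and supply it with an inner horizon \cite{KSW,LMYZ}. Cafaro and Lewandowski \cite{CL} showed that the static vacuum exterior carries a coupling $B$ besides the mass $M$ and the quantum area scale $\alpha$, and they computed the critical mass for horizon formation. Dark energy acts at the opposite end of the radial scale. In Kiselev's model \cite{K}, a QF with state parameter $w<-1/3$ creates a cosmological horizon.

Al-Badawi, Ahmed and Sakall{\i} \cite{AAS} combined the two effects in one metric. Their principal finding is a triple-horizon structure, located numerically at $w=-2/3$ for one choice of the other parameters. They also tabulated photon spheres and shadows and argued for stable photon orbits. This leaves open where the three horizons exist, whether three is the maximum, and whether a stable photon orbit can lie outside the BH.

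The horizon problem is understood in two limiting cases. For the charged Kiselev BH, reached as $B\to\infty$ at fixed $\alpha B^2$, it was solved by Fernando \cite{F} for $w=-2/3$ and by Azreg-A\"inou \cite{AA} for general $w$. The case $B=0$ with a cosmological constant was treated in Refs.~\cite{Shao,BP}. Neither limit has more than three horizons. The $B=0$ metric with a QF and a string cloud was later examined at $w=-2/3$ \cite{QOS}. On the optical side, general arguments show that the number of photon spheres outside a BH is odd \cite{Qiao}, and other models are known to have several \cite{Guo,IQ}, but these results do not give the number for the present metric.

Our aim is threefold. First, we count the horizons for all parameters and find the exact condition, $B<-B_*(w)$, under which there can be five. Second, we show that the same condition decides whether stable exterior photon spheres are possible. Third, we prove the shadow trends observed in Ref.~\cite{AAS} and add an optimal lower bound. Reading horizons from tangency conditions in $c$ is a standard device \cite{AA}. The new ingredient is the estimate of Sec.~\ref{s22}, which controls horizons and photon spheres together.

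Section~\ref{s2} treats the horizons, Sec.~\ref{s3} the photon spheres and Sec.~\ref{s4} the shadow. We conclude in Sec.~\ref{s5}.

\section{LQG BH surrounded by QF: Horizon Structure}\label{s2}

The spacetime of Ref.~\cite{AAS} is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}-\frac{c}{r^{3w+1}}+\frac{\alpha}{r^2}\left(\frac B2+\frac Mr\right)^2 .\label{metric}
\end{equation}
We take $M,\alpha,c>0$ and $-1<w<-1/3$, and we let $B$ be any real number. Matching to a dust ball gives $B=-\sin^2R_0$, $0$ or $\sinh^2R_0$ for a closed, flat or open interior, so that $B\ge-1$ in collapse models \cite{CL}. For $B<0$ the vacuum metric of Ref.~\cite{CL} is derived in $r\le 2M/|B|$ and continued analytically beyond. As in Ref.~\cite{AAS}, we take Eq.~(\ref{metric}) as given on all of $r>0$.

\subsection{Reduced metric function}

Introduce the dimensionless quantities
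\begin{equation}
x=\frac{2M}{r},\quad s=-(3w+1)\in(0,2),\quad A=\frac{\alpha}{16M^2},\quad q=c\,(2M)^s,\quad x_0=\frac{s}{s+1}.
\end{equation}
Primes denote derivatives with respect to $x$. The metric function becomes
\begin{equation}
f=x^{-s}\,(G-q),\qquad G(x)=x^s\left[1-x+A\,x^2(x+B)^2\right],\label{G}
\end{equation}
so the horizons are the positive solutions of $G(x)=q$. Differentiation gives $G'=x^{s-1}P$, where
\begin{equation}
P=A\,h(x)-(s+1)(x-x_0),\qquad h=x^2(x+B)\left[(s+4)x+(s+2)B\right].\label{P}
\end{equation}

The quartic $P$ is positive at $x=0$ and at large $x$. It therefore changes sign at $n=0$, $2$ or $4$ positive points $x_1<\dots<x_n$. We write $G_k=G(x_k)$. Since $G$ rises from $G(0)=0$, we have $G_1>0$, and the $G_k$ alternate between maxima and minima.

We call an interval between two consecutive horizons on which $f>0$ a \emph{static band}. For a triple-horizon BH it is the exterior, between the event and cosmological horizons.

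\subsection{The critical coupling}\label{s22}

For $B\ge0$, the functions $h,h',h''$ are positive on $x>0$. For $B=-b<0$, $h$ has a double zero at the origin and simple zeros at $b_1=b(s+2)/(s+4)$ and $b$. By Rolle's theorem $h'$ vanishes at $0,x_M,x_m$ and $h''$ at $x_i,x_j$, with
\begin{equation}
0<x_i<x_M<x_j<x_m<b,\qquad x_M<b_1<x_m .
\end{equation}
On $(0,x_M)$ both $h$ and $h'$ are positive, and we define
\begin{equation}
N(x)=x-\frac{h}{h'},\qquad N'=\frac{h\,h''}{h'^2}.
\end{equation}
Thus $N$ rises from $0$ to its maximum at $x_i$ and then falls to $-\infty$.

To evaluate the maximum, put $p=s+3$ and $y=x/b$, so that $h=b^4[(p+1)y^4-2py^3+(p-1)y^2]$. The condition $h''=0$ reads $p-1=6py-6(p+1)y^2$, and its smaller root is
\begin{equation}
y_i=\frac{p\,(3-\delta)}{6(p+1)},\qquad \delta=\sqrt{3+\frac{6}{(s+3)^2}}\in\left(\tfrac95,2\right).
\end{equation}
Using that condition to eliminate $p-1$, we find
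\begin{equation}
N(x_i)=b\,y_i\,\frac{2p-3(p+1)y_i}{6p-8(p+1)y_i}=\frac{b\,x_0}{B_*},\qquad
h'(x_i)=\frac23\,p\,(3+2\delta)\,y_i^2\,b^3,\label{Nmax}
\end{equation}
where the critical coupling is
\begin{equation}
\boxed{\,B_*(w)=\frac{8\,s(s+4)}{(s+1)(s+3)}\;\frac{3+2\delta}{(3-\delta)(1+\delta)}\,}\label{Bstar}
\end{equation}
Since $N(x_i)<b$, we have $B_*>x_0$. At $y=1/6$, $h''$ has the sign of $p-5<0$, so $y_i<1/6$. Together with $p<3(s+1)$ and $\delta<2$, this gives
\begin{equation}
h'(x_i)<\tfrac{7}{18}(s+1)\,b^3.\label{slope}
\end{equation}

For later use we consider a slightly more general function than $P$, namely
\begin{equation}
W=P+E,\qquad E=\sum_k\epsilon_k\,x^{-\sigma_k},\qquad \epsilon_k\ge0,\quad \sigma_k>0,\label{W}
\end{equation}
where the sum is finite. Because $W''''>0$, $W$ has at most four positive zeros counted with multiplicity. Suppose that it has four, $z_1\le z_2\le z_3\le z_4$.

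By Rolle's theorem there are a zero $\zeta\in[z_1,z_2]$ of $W'$ and a zero $\xi\ge\zeta$ of $W''$. As $W>0$ near the origin, $W(\zeta)\le0$. If $z_1<z_2$, we take $\zeta$ strictly between them, and then $W(\zeta)<0$.

At $\xi$ we have $Ah''(\xi)=-E''(\xi)\le0$. This forces $B=-b<0$ and $\zeta\le\xi\le x_j$. At $\zeta$ we have
\begin{equation}
A\,h'(\zeta)=s+1-E'(\zeta)\ge s+1 .\label{slope2}
\end{equation}
Since $h'\le0$ on $[x_M,x_j]$, it follows that $\zeta<x_M$, where $h>0$. The inequality $W(\zeta)\le0$ and Eq.~(\ref{slope2}) now give
\begin{equation}
\zeta-x_0\ \ge\ \frac{A\,h(\zeta)+E(\zeta)}{s+1}\ \ge\ \frac{h(\zeta)}{h'(\zeta)} .
\end{equation}
Hence $x_0\le N(\zeta)\le b\,x_0/B_*$, with strict inequality if $z_1<z_2$ or $E\not\equiv0$. Also $h'(\zeta)\le h'(x_i)$, so Eqs.~(\ref{slope}) and (\ref{slope2}) give $Ab^3>18/7$. We have proved the following.

\medskip\noindent\textbf{Lemma.} \emph{The function $W$ has at most four positive zeros counted with multiplicity. If it has four, then}
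\begin{equation}
B\le-B_*(w)\qquad\text{\emph{and}}\qquad M^2<\tfrac{7}{288}\,\alpha|B|^3 .\label{nec}
\end{equation}
\emph{The first inequality is strict if the zeros are distinct or if $E\not\equiv0$.}

\subsection{Number of horizons}

Wherever $h\neq0$ we may write
\begin{equation}
P=h\,(A-a),\qquad a(x)=\frac{(s+1)(x-x_0)}{h(x)} .
\end{equation}
By the Lemma, $n\le2$ for $B\ge-B_*$. In that range $n=2$ exactly when $P$ is negative somewhere. There are four regimes.

\emph{(I) $B\ge0$.} Here $h>0$, so $n=2$ if and only if $A<A_1$, where
\begin{equation}
A_1=\sup_{x>x_0}a(x).
\end{equation}

\emph{(II) $-x_0\le B<0$.} For $x>x_0$ we still have $h>0$, so $P$ is negative somewhere in that range exactly when $A<A_1$. For $x\le x_0$, $P<0$ requires $h<0$, that is, $b_1<x<b$. This happens for some $x$ exactly when $A>A_2$, where
\begin{equation}
A_2=\inf_{b_1<x<b}a(x).
\end{equation}
If $b<x_0$, both extrema are attained and $A_1<A_2$. Indeed, a value $A\in[A_2,A_1]$ would make $P\le0$ at a point on each side of $x_0$, while $P(x_0)>0$. Then $P$ would have four zeros, contradicting the Lemma because $b<x_0<B_*$. If $b=x_0$, the factor $x-x_0$ cancels, $a$ decreases on $x>b_1$, and $A_1=A_2$.

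\emph{(III) $-B_*\le B<-x_0$.} Now $P(b)=-(s+1)(b-x_0)<0$, so $n=2$ for every $A$.

\emph{(IV) $B<-B_*$.} By Eq.~(\ref{Nmax}), $N=x_0$ has exactly two solutions $\xi_1<\xi_2$ in $(0,x_M)$. Both exceed $x_0$ because $N(x)<x$. The derivative
\begin{equation}
a'=(s+1)\,\frac{h-(x-x_0)h'}{h^2}
\end{equation}
has the sign of $x_0-N$ on $(0,x_M)$ and is positive on $[x_M,b_1)$. So on $(0,b_1)$ the function $a$ rises from $-\infty$ to $A_+=a(\xi_1)$, falls to $A_-=a(\xi_2)>0$, and rises to $+\infty$. Hence $P$ changes sign three times in $(0,b_1)$ if $A_-<A<A_+$, and once otherwise. It is negative on $[b_1,b]$ and convex beyond $b$, which gives exactly one more sign change.

When $n=4$ we have $x_0<x_2<x_3<b<x_4$. Since $x^s(1-x)$ decreases for $x>x_0$,
\begin{equation}
G_4<G(b)=b^s(1-b)<x_2^s(1-x_2)<G_2<\min(G_1,G_3).\label{order}
\end{equation}
As $A\uparrow A_+$, the points $x_1$ and $x_2$ merge at $\xi_1$. At $A=A_+$, $G$ increases on $(0,\xi_1]$, so $G(\xi_1)>0$. Therefore
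\begin{equation}
G_2>0\quad\text{for $A$ slightly below $A_+$}.\label{G2}
\end{equation}

Each monotonic branch of $G$ whose range contains $q$ contributes one horizon. Using Eqs.~(\ref{order}) and (\ref{G2}), we arrive at the classification.

\medskip\noindent\textbf{Result 1.} \emph{The number $n$ is given by Table~\ref{tab}. For $q>0$ different from all $G_k$, there are}
\begin{itemize}
\item \emph{five horizons if $n=4$ and $G_2<q<\min(G_1,G_3)$;}
\item \emph{three horizons if $n=2$ and $G_2<q<G_1$, or if $n=4$ and $q$ lies between $G_4$ and $G_2$ or between $G_1$ and $G_3$;}
\item \emph{one horizon in all other cases.}
\end{itemize}
\emph{At $q=G_k$ two neighbouring horizons merge. More than three horizons occur for some $(A,q)$ if and only if $B<-B_*(w)$.}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Regime & Coupling & $n=0$ & $n=2$ & $n=4$\\ \hline
I & $B\ge0$ & $A\ge A_1$ & $A<A_1$ & never\\
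II & $-x_0\le B<0$ & $A_1\le A\le A_2$ & $A<A_1$ or $A>A_2$ & never\\
III & $-B_*\le B<-x_0$ & never & all $A$ & never\\
IV & $B<-B_*$ & never & $A\notin(A_-,A_+)$ & $A_-<A<A_+$\\ \hline
\end{tabular}
\caption{The number $n$ of turning points of $G$, with $A=\alpha/16M^2$.}\label{tab}
\end{table}

The phase boundaries are explicit. Inserting $A=a(x)$ in Eq.~(\ref{G}) shows that a degenerate horizon at a point $x$ with $h(x)\ne0$ corresponds to
\begin{equation}
A=a(x),\qquad q=x^s\,\frac{2B+(4-B)x-3x^2}{(s+4)x+(s+2)B}.
\end{equation}

At fixed $\alpha$, regime I has a minimum BH mass. For $B=0$, $a$ peaks at $x=4x_0/3$, so three horizons exist for some $c$ exactly when
\begin{equation}
\frac{\alpha}{M^2}<\frac{27(s+1)^4}{16\,s^3(s+4)},
\end{equation}
which reads $\alpha<27M^2/5$ for $w=-2/3$. In regime II the range $\alpha/16A_2\le M^2\le\alpha/16A_1$ is forbidden for every $c$, while both heavier and lighter BHs exist for suitable $c$. The light branch has no counterpart in vacuum \cite{CL}.

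As an example, take the values of Ref.~\cite{AAS}: $M=1$, $w=-2/3$, $\alpha=10^{-77}$ and $B=6\times10^{38}$. For $x$ of order one, $G=x(1-x+0.225\,x^2)$ up to terms of order $10^{-38}$. This is the charged Kiselev case. We find $G_2<0$ and $G_1\approx0.2894$, so three horizons exist precisely for $0<c<G_1/2\approx0.1447$, which includes the reported $c=0.06$. If only the sign of $B$ is reversed, $G-q$ takes the signs $-,+,-,+,-,+$ at $x=0,1,2,4,|B|,\infty$. The same parameters then give five horizons.

\subsection{Couplings allowed by gravitational collapse}

The critical coupling increases strictly with $s$. To see this, note that the first factor in Eq.~(\ref{Bstar}) has logarithmic derivative
\begin{equation}
\frac{6(s+2)}{s(s+1)(s+3)(s+4)}>\frac{2}{15}.
\end{equation}
The logarithmic $\delta$-derivative of the second factor is $\frac{2}{3+2\delta}-\frac1{1+\delta}+\frac1{3-\delta}$, which lies in $(0,1)$. Finally, $|d\delta/ds|=6/(p^3\delta)<10/81<2/15$.

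Thus $B_*$ grows from $0$ at $w=-1/3$ to $88/7$ at $w=-1$, passing through
\begin{equation}
B_*(-2/3)=\frac{104+36\sqrt6}{19}\approx10.11 .
\end{equation}
It equals $1$ at a single value $w_*\approx-0.3486$. Consequently, \emph{five horizons are compatible with $B\ge-1$ if and only if $w>w_*$}.

For instance, let $w=-101/300$, $B=-1$, $A=6$ and $q=0.93$. At $x=0.01,\,0.1,\,0.4,\,1$ one has $G\approx0.946,\,0.927,\,0.937,\,0$, so there are five horizons. By Eq.~(\ref{nec}), all such examples with $B\ge-1$ have $M^2<7\alpha/288$. They are therefore of Planckian size or smaller, where the effective metric may be unreliable. Macroscopic examples require large negative $B$.

\section{Geodesics Analysis: Photon Spheres and their Stability}\label{s3}

A photon with energy $\mathrm E$ and angular momentum $\mathrm L$ obeys $\dot r^2+V_{\rm eff}=\mathrm E^2$, with
\begin{equation}
V_{\rm eff}=\frac{\mathrm L^2}{4M^2}\,U(x),\qquad U=x^2f=x^{2-s}(G-q).
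\end{equation}
Photon spheres are the critical points of $U$ at which $U>0$. The Lyapunov exponent \cite{Cardoso} of such an orbit is $\lambda^2=-UU''/8M^2$. The orbit is unstable for $U''<0$ and stable for $U''>0$.

\subsection{Uniqueness of the photon sphere}\label{s31}

The function $U$ is positive inside a static band and vanishes at its ends, so it attains a maximum at some interior point $x_p$. Suppose that $U''(x_p)=0$, or that the band contains another critical point. In both cases there is an $\epsilon>0$ for which $U-\epsilon$ has at least four zeros in the band, counted with multiplicity.

In the first case take $\epsilon=U(x_p)$, since a degenerate maximum is a zero of order at least four. In the second case let $\epsilon$ be the value of $U$ at the other critical point. Then $U-\epsilon$ is negative at both ends, so the number of its zeros is even. If that number were two, the other critical point would be the only zero and hence the only global maximum, which is impossible.

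Beyond the band $U$ runs from $0$ to $+\infty$, which supplies a fifth zero. Now
\begin{equation}
\frac{d}{dx}\left[x^{s-2}(U-\epsilon)\right]=x^{s-1}\left[P+\frac{(2-s)\,\epsilon}{x^2}\right].\label{key}
\end{equation}
By Rolle's theorem the bracket on the right has four zeros. It has the form (\ref{W}) with $E\not\equiv0$, so the Lemma gives $B<-B_*$ and $M^2<7\alpha|B|^3/288$. If either inequality fails, $x_p$ is therefore the only photon sphere in the band, and $U''(x_p)<0$.

\subsection{Stable photon spheres}

For the converse we write
\begin{equation}
U'=(2-s)\,x^{1-s}(J-q),\qquad J=G+\frac{x^sP}{2-s},\qquad J'=\frac{x^{s-1}\,(2P+xP')}{2-s}.\label{J}
\end{equation}
Photon spheres solve $J=q$. At such a point $f>0$ is equivalent to $P<0$, and $U''$ has the sign of $J'$.

Let $B<-B_*$ and $A_-<A<A_+$. Photon spheres then lie only in $(x_1,x_2)$ and $(x_3,x_4)$. The function $x^2P$ vanishes at $0,x_1,\dots,x_4$, so the quartic $2P+xP'=(x^2P)'/x$ has exactly one simple zero in each of the four gaps. On each of $(x_1,x_2)$ and $(x_3,x_4)$, where $x^2P<0$, the function $J$ therefore first decreases and then increases. Its end values are $J(x_k)=G_k$. In particular,
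\begin{equation}
J_0:=\min_{[x_1,x_2]}J<G_2 .
\end{equation}

If $G_4<q<G_2$, there are three horizons, and the static band contains $[x_1,x_3]$. The equation $J=q$ has exactly one solution in $(x_3,x_4)$. It has $J'<0$, and it lies in the band because $G>q$ there. In $(x_1,x_2)$ there is no solution for $q<J_0$. For $q>J_0$ there are two, with $J'<0$ at the first and $J'>0$ at the second.

If $q>G_2$, each band lies on one side of $x_2$. Each of the two intervals contains at most one solution, and it has $J'<0$. Combining these facts with Sec.~\ref{s31} and Eq.~(\ref{G2}), we obtain the following.

\medskip\noindent\textbf{Result 2.} \emph{If $B\ge-B_*(w)$, or if $M^2\ge7\alpha|B|^3/288$, every static band contains exactly one photon sphere, and $\lambda^2>0$ on it. If $B<-B_*(w)$, $A_-<A<A_+$ and}
\begin{equation}
\max(0,J_0,G_4)<q<G_2,\label{window}
\end{equation}
\emph{the BH has three horizons and exactly three photon spheres in its exterior, of which the middle one is stable. The window (\ref{window}) is non-empty for $A$ slightly below $A_+$. Hence a stable photon sphere in a static band occurs for some $(A,q)$ if and only if $B<-B_*(w)$. In the five-horizon phase, each of the two bands has exactly one photon sphere.}

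\medskip
The upper end of the window explains why the two thresholds agree. As $q\uparrow G_2$, the potential well that holds the stable orbit reaches zero at $x_2$, and a new pair of horizons forms there.

As an example, for $w=-2/3$ no BH with $B\ge-10$ has a stable exterior photon orbit. The negative values of $\lambda^2$ in Ref.~\cite{AAS} were obtained with the orbit radius as a free variable and with $B>0$, so they cannot describe such orbits.

Result 2 also applies to wave scattering, since the Maxwell potential is exactly $\ell(\ell+1)U/4M^2$. It is a single barrier for every $\ell$ when $B\ge-B_*$, as the usual WKB treatment assumes, and a double barrier in the window (\ref{window}).

\subsection{Additional dark energy components}

Let us add finitely many terms $-c_k/r^{3w_k+1}$ to $f$, with $c_k>0$ and $w_k<w$. A positive cosmological constant is the case $w_k=-1$. In reduced variables these terms read $-q_kx^{-s_k}$ with $s_k>s$, and
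\begin{equation}
(x^sf)'=x^{s-1}\Big[P+\sum_k(s_k-s)\,q_k\,x^{-s_k}\Big].
\end{equation}
The same sum is added to the bracket in Eq.~(\ref{key}), so the Lemma applies to both expressions.

The zeros of $f$ have odd total multiplicity, because $f$ is negative near $x=0$ and positive at large $x$. For $B\ge-B_*(w)$ there are therefore at most three horizons, and the exterior photon sphere is unique and unstable, however large the $c_k$ are. For $B<-B_*(w)$, the five simple horizons of Result 1 and the stable orbits of Result 2 persist for small $c_k$. The threshold is thus fixed by the least negative state parameter alone.

\section{Shadow of LQG BH with QF}\label{s4}

We return to Eq.~(\ref{metric}) and consider a triple-horizon BH with $B\ge-B_*$. Its shadow radius, defined as the critical impact parameter, is
\begin{equation}
R_s=\frac{r_{\rm ph}}{\sqrt{f(r_{\rm ph})}}=\frac{2M}{\sqrt{U(x_p)}} .
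\end{equation}
A static observer at $r_o$, between the photon sphere and the cosmological horizon, sees an angular radius $\theta$ with $\sin\theta=R_s\sqrt{f(r_o)}/r_o$ \cite{PT}.

By Result 2, $x_p$ depends smoothly on the parameters. Since $U'(x_p)=0$, at fixed $M$ we have
\begin{equation}
\frac{\partial\ln R_s}{\partial q}=\frac{x_p^{2-s}}{2U},\qquad
\frac{\partial\ln R_s}{\partial A}=-\frac{x_p^4(x_p+B)^2}{2U},\qquad
\frac{\partial\ln R_s}{\partial B}=-\frac{A\,x_p^4(x_p+B)}{U}.\label{der}
\end{equation}
The trend in $B$ therefore reverses when $B<-x_p$. For $B\ge0$, the function
\begin{equation}
J=\frac{x^s}{2-s}\left[2-3x+2A\,x^2(x+B)(3x+2B)\right]
\end{equation}
increases with $A$ and $B$. As $J(x_p)=q$ and $J'(x_p)<0$, the point $x_p$ then increases with $A$ and $B$ and decreases with $q$.

We next bound the shadow for $B\ge0$. Let $x_h$ be the event horizon and put $K=A(x_h+B)^2$. The condition $f'(x_h)\le0$ implies $2Kx_h<1$. Then $f(x_h)=0$ gives $x_h<1+Kx_h^2<1+x_h/2$, so $x_h<2$. For $x<x_h$,
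\begin{equation}
f(x)<1-x+Kx^2-q\,x_h^{-s}=(x_h-x)\left[1-K(x+x_h)\right].
\end{equation}
If $K\le1/4$, the middle expression is less than $(1-x/2)^2$. If $K>1/4$, the last expression is less than $(1-x/2)^2-(1-x_h/2)^2$. In both cases
\begin{equation}
U<x^2\left(1-\frac x2\right)^2\le\frac14
\end{equation}
throughout the exterior, and so $R_s>4M$.

To show that the constant is optimal, fix $K_0=AB^2<1/4$ and let $B\to\infty$ and $q\to0$. Then $f(1)\to K_0>0$ and $f(2)\to4K_0-1<0$. The point $x=1$ thus lies in the exterior, and $U(x_p)\ge U(1)\to K_0$, which may be taken arbitrarily close to $1/4$.

\medskip\noindent\textbf{Result 3.} \emph{For every triple-horizon BH with $B\ge0$, both $r_{\rm ph}$ and $R_s$ increase strictly with $c$ and decrease strictly with $\alpha$ and $B$, at fixed $M$ and $w$. Moreover $R_s>4M$, and the constant $4$ is optimal for each $w$.}

\medskip
The limiting value is the familiar shadow radius of the extremal Reissner--Nordstr\"om BH. Unlike the general lower bound of Ref.~\cite{Hod}, which is stated in terms of the horizon radius, this one involves only the mass parameter.

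\section{Conclusions and Summary}\label{s5}

We determined the number of horizons of the LQG BH surrounded by a QF for all $\alpha,c>0$, all real $B$ and all $-1<w<-1/3$. The triple-horizon example of Ref.~\cite{AAS} belongs to the first of the four regimes in Table~\ref{tab}. Negative $B$ opens a forbidden mass range, then closes it, and finally allows five horizons once $B<-B_*(w)$.

The same critical coupling, Eq.~(\ref{Bstar}), separates the BHs that always have a single unstable photon sphere from those that can have a stable one in the exterior. For the couplings $B\ge-1$ that arise in collapse, both new phenomena require $w>w_*\approx-0.3486$ and $M^2<7\alpha/288$. For $B\ge0$, the tabulated shadow trends of Ref.~\cite{AAS} hold in general, and the shadow radius always exceeds $4M$.

We have not addressed the quasinormal frequencies or the deflection angle. The double barrier in the window (\ref{window}) is a natural subject for further work, since stable photon spheres are known to slow the decay of waves in other spacetimes \cite{Keir}. It would also be useful to repeat the classification with the QF included in the effective LQG equations themselves.

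\section*{Data Availability Statement}

This work is analytic and has no associated data. The quoted decimals are evaluations of the displayed formulas.

\end{document}
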